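\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\dead}{\mathit{dead}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\init}{\mathit{init}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\End}{\mathtt{end}}
\newcommand{\Itm}{\mathsf{Item}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\bag}[1]{\langle #1\rangle}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nk}{\binom{n}{\le k}}
\newcommand{\AS}{\textup{\textsc{Ada-Sync}}}
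\newcommand{\SAS}{\textup{\textsc{Subset-Ada-Sync}}}
\newcommand{\DAS}{\textup{\textsc{Det-Ada-Sync}}}
\newcommand{\DSAS}{\textup{\textsc{Det-Subset-Ada-Sync}}}
\newcommand{\SE}{\textup{\textsc{Sparse-Empty}}}

\title{Tight Bounds for Adaptive Synchronisation of\\ Pushdown and One-Counter Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In adaptive synchronisation, an observer who sees the stack of a pushdown automaton, but not its
state, chooses input letters so as to drive it into a known state. Balasubramanian and Thejaswini
proved that the problem is $\cls{2EXPTIME}$-complete, and $\cls{EXPTIME}$-complete for
deterministic automata. We determine how the running time depends on the number $n$ of states and
the number $k$ of possible initial states. Up to a polynomial in the input size, it is
$2^{\Theta(2^n)}$ in general, $2^{\Theta(2^n/\sqrt n)}$ for complete automata, and $n^{\Theta(k)}$
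for deterministic automata with $k\le n^{1-\delta}$. These lower bounds are unconditional. Our
algorithm for deterministic automata has exponent at most $3k$ for every $k$, where the previous
exponent was of order $k^3$. For $k=n$ we show that its optimality is equivalent to a statement
about non-deterministic space.

We also settle the one-counter case, which was left open: it is $\cls{EXPSPACE}$-complete, and
$\cls{PSPACE}$-complete for deterministic automata. Finally, we show that deciding whether an
alternating pushdown system has an accepting run with at most $k$ leaves is
$\cls{PSPACE}$-complete, and we lower the exponent for this problem from $O(k^2)$ to $k+O(1)$.
\end{abstract}

\section{Introduction}

A synchronising word lets us recover a machine whose current state has been lost: wherever the
machine starts, the word leads it to the same state. For pushdown automata (PDA), the existence of
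such a word is undecidable even in the deterministic case, as shown by Fernau, Wolf and
Yamakami~\cite{FWY}. The situation changes when the machine can be watched and each letter may
depend on what has been seen. Larsen, Laursen and Srba~\cite{LLS} studied this adaptive setting for
finite-state machines. Balasubramanian and Thejaswini~\cite{BT} carried it over to PDA with a
visible stack and a hidden state. The same kind of partial information occurs in pushdown module
checking~\cite{ALMSV,Boz}.

The main theorem of~\cite{BT} says that adaptive synchronisation is $\cls{2EXPTIME}$-complete, and
$\cls{EXPTIME}$-complete for deterministic PDA. Such a classification leaves much room in the
running time. Let $m$ be the size of the input, $n$ the number of states, and $k$ the number of
states in which the PDA may start. For deterministic PDA, the algorithm of~\cite{BT} takes time
$m^{O(k^3)}$. It calls an $m^{O(k^2)}$ algorithm for \emph{sparse emptiness}, which asks whether an
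alternating pushdown system has an accepting run with at most $k$ leaves. As far as we know, neither
bound has been improved, and the question in~\cite{BT} about the complexity of the one-counter case
has remained open.

We replace both halves of that theorem by quantitative bounds. Ignoring factors polynomial in $m$,
the time needed for non-deterministic PDA is $2^{\Theta(2^n)}$. It drops to
$2^{\Theta(2^n/\sqrt n)}$ if the PDA is complete, that is, if it never blocks. For deterministic PDA
we give an algorithm with running time
\[
  n^k\cdot\nk^{2}\cdot m^{O(1)}\ \le\ n^{3k}\cdot m^{O(1)} .
\]
The factor $\nk^2$ is unavoidable on multitape Turing machines, up to an $\eps$ in the exponent. We
deduce this from a recent lower bound of Balasubramanian and Majumdar~\cite{BM} for intersecting a
PDA with finite automata, which sharpens a theorem of Swernofsky and Wehar~\cite{SW}. Either of these
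results gives the tight bound $n^{\Theta(k)}$ for $k\le n^{1-\delta}$.

The factor $n^k$ has a different cause. The observer has fewer than $2^n$ possible states of
knowledge, so one might expect time $2^{O(n)}$ to suffice when $k=n$. However, the branches of a
strategy can jointly hold about $n\log n$ bits. We prove that time $2^{O(n)}$ suffices \emph{if and
only if} $\cls{NSPACE}(\log\ell\log\log\ell)\subseteq\cls{P}$, where $\ell$ denotes the input
length. A similar equivalence says exactly when $n^{\Theta(n)}$ is optimal.

The same tools show that the one-counter problem is $\cls{EXPSPACE}$-complete, and
$\cls{PSPACE}$-complete in the deterministic case. They also show that sparse emptiness is
$\cls{PSPACE}$-complete and can be solved in time $m^{k+O(1)}$.

\medskip\noindent\textbf{Roadmap:} Section~\ref{sec:prelim} gives the definitions and states the
results. Section~\ref{sec:form} relates the formulations that we use. Section~\ref{sec:lower}
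contains the lower bounds and Section~\ref{sec:upper} the algorithms.

\section{Preliminaries}\label{sec:prelim}

We write $[j]=\{1,\dots,j\}$ and $\nk=\sum_{j=1}^k\binom nj$, so that $\nk\le\min(n^k,2^n)$.
Logarithms are binary and $\epsilon$ is the empty word. The model is that of~\cite{BT}.

\subsection{Pushdown Automata}

A PDA $\Pc=(Q,\Sigma,\Gamma,\delta)$ has states $Q$, input letters $\Sigma$, stack symbols $\Gamma$
and a finite set $\delta$ of transitions $(p,A)\xhookrightarrow{a}(q,\eta)$. Such a transition reads
$a$, changes the state from $p$ to $q$, and replaces the top symbol $A$ by $\eta\in\Gamma^*$. Stack
contents are words in $(\Gamma\setminus\{\bot\})^*\bot$, with the top on the left, and transitions
preserve this form. The PDA is \emph{complete} if every triple $(p,a,A)$ has at least one
transition, and \emph{deterministic} if every triple has exactly one. It is a \emph{one-counter
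automaton} if $\Gamma$ has just one symbol besides $\bot$.

\subsection{Adaptive Synchronisation}

The knowledge of the observer is a \emph{pseudo-configuration} $(S,\gamma)$, consisting of a
non-empty set of states and a stack content. Given $S$, a top symbol $A$ and a letter $a$, put
\[
 S_\eta=\{q : (p,A)\xhookrightarrow{a}(q,\eta)\text{ for some }p\in S\},\qquad
 \Succ(S,A,a)=\{(S_\eta,\eta): S_\eta\neq\emptyset\}.
\]
A \emph{synchroniser} from $(I,\gamma)$ to a state $s$ is a finite tree labelled by
pseudo-configurations, with the following properties.
\begin{itemize}
\item The root has label $(I,\gamma)$.
\item Each inner vertex $(S,A\gamma')$ \emph{plays} a letter $a$, and has one child
  $(S',\eta\gamma')$ for each $(S',\eta)\in\Succ(S,A,a)$.
\item The set at every leaf is $\{s\}$.
\end{itemize}
We write $(I,\gamma)\Rightarrow s$ if such a tree exists. By pruning, we always assume that the set
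$\{s\}$ occurs only at leaves.

\begin{example}\label{ex:dead}
Suppose that $s$ loops on every letter and that the state $\dead$ has no transitions. Then
$(\{s,\dead\},\gamma)\Rightarrow s$, because any letter eliminates $\dead$. But there is no
synchroniser from $(\{\dead\},\gamma)$ to $s$. So in an incomplete PDA a smaller set can be worse
for the observer. This is the reason for the two different bounds in Theorem~\ref{thm:nondet}.
\end{example}

\subsection{The Problems and the Results}

The problem \SAS{} is the following.
\begin{quote}
\emph{Given:} A PDA $\Pc$, a non-empty set $I\subseteq Q$ and a stack content $\gamma$.\\
\emph{Decide:} Whether $(I,\gamma)\Rightarrow s$ for some state $s$.
\end{quote}
\AS{} is the case $I=Q$, and the prefix \textsc{Det} restricts a problem to deterministic PDA.
Throughout, $n=|Q|$, $k=|I|$, and $m$ is the size of the instance.

We say that a problem \emph{has complexity $2^{\Theta(g)}$} if it can be solved in time
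$2^{O(g)}m^{O(1)}$ and, for some $\eps>0$, cannot be solved in time $2^{\eps g}m^{O(1)}$. This
notion is the same for Turing machines and random-access machines. Upper bounds with explicit
exponents refer to random-access machines.

\begin{theorem}\label{thm:nondet}
\AS{} and \SAS{} have complexity $2^{\Theta(2^n)}$. For complete PDA they have complexity
$2^{\Theta(2^n/\sqrt n)}$. The lower bounds hold already when $m$ is polynomial in $n$.
\end{theorem}

To cover the whole range of $k$, we call a function $\kappa$ a \emph{regime} if it is unbounded, is
computable in time polynomial in $n$, and satisfies $\kappa(1)=1$ and
$\kappa(n+1)-\kappa(n)\in\{0,1\}$. Examples are $1+\lfloor\log n\rfloor$, $\lfloor\sqrt n\rfloor$
and $n$. Solving the problem \emph{in the regime $\kappa$} means solving the instances with
$k=\kappa(n)$. The regime $\kappa(n)=n$ is \DAS. A \emph{binary machine} is a non-deterministic
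Turing machine with a read-only input and one work tape over $\{0,1\}$, initially all zero.

\begin{theorem}\label{thm:det}
\leavevmode
\begin{enumerate}
\item[(a)] \DSAS{} can be solved in time $n^k\nk^2m^{O(1)}$. In particular, \DAS{} can be solved in
  time $(4n)^nm^{O(1)}$.
\item[(b)] For every regime and every $\eps>0$, no deterministic multitape Turing machine solves
  \DSAS{} in that regime in time $\nk^{2-\eps}m^{O(1)}$. Hence the problem has complexity
  $n^{\Theta(k)}$ in every regime with $\kappa(n)=O(n^{1-\delta})$ for some $\delta>0$.
\item[(c)] Suppose that in some regime \DSAS{} can be solved in time $n^{\alpha k}m^{O(1)}$. Then,
  for every binary machine, acceptance of an input $x$ within $\sigma$ work cells can be decided in
  time $2^{(\alpha+o(1))\sigma}|x|^{O(1)}$.
\end{enumerate}
\end{theorem}

In (c), any $\alpha<1$ would beat exhaustive search of the configuration graph by an exponential
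factor. For $k=n$ the connection with space goes in both directions. Let
\[
 \cls{K}=\cls{NSPACE}(\log\ell\log\log\ell).
\]
Exhaustive search decides each language of $\cls{K}$ in time $\ell^{O(\log\log\ell)}$.

\begin{theorem}\label{thm:equiv}
\leavevmode
\begin{enumerate}
\item[(a)] \DAS{} can be solved in time $2^{O(n)}m^{O(1)}$ if and only if
  $\cls{K}\subseteq\cls{P}$.
\item[(b)] Its instances with $m\le2^n$ can be solved in time $O(n^{\eps n})$ for every $\eps>0$ if
  and only if $\cls{K}\subseteq\cls{DTIME}(\ell^{\eps\log\log\ell})$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

Since $\cls{K}\subseteq\cls{PSPACE}$, an unconditional lower bound $n^{\Omega(n)}$ would separate
$\cls{P}$ from $\cls{PSPACE}$.

\begin{theorem}\label{thm:oca}
For one-counter automata, \AS{} and \SAS{} are $\cls{EXPSPACE}$-complete, and \DAS{} and \DSAS{}
are $\cls{PSPACE}$-complete.
\end{theorem}

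\section{Moving Between Formulations}\label{sec:form}

A state is a \emph{sink} if it has a transition for every letter and top symbol, and all its
transitions lead back to it. A sink that occurs at an inner vertex of a synchroniser also occurs at
one of its children, and hence at some leaf.

The PDA in our reductions have two sinks $\acc$ and $\rej$, which leave the stack unchanged. We use
the following convention: \emph{a triple $(p,a,A)$ for which no transition is specified moves to
$\rej$ and leaves the stack unchanged.} Note that $\rej$ never occurs in a synchroniser to $\acc$.

The next lemma is a variant of a reduction in~\cite[Section~3]{BT}. It lets us fix the target state
and, after adding dummy states, raise $n$ and $k$ to prescribed values.

\begin{lemma}\label{lem:pad}
Let $\Pc$ have the sink $\acc$, let $\emptyset\ne I\subseteq Q\setminus\{\acc\}$, and let
$I\cup\{\acc\}\subseteq J\subseteq Q$. In polynomial time we can add one stack symbol $\#$ to $\Pc$
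so that $(J,\#\gamma)$ is a positive instance of \SAS{} if and only if
$(I,\gamma)\Rightarrow\acc$ in $\Pc$. Completeness and determinism are preserved.
\end{lemma}

\begin{proof}
With $\#$ on top, every letter acts as follows. The state $\acc$ does nothing. States of $I$ pop
$\#$ and stay where they are. All other states pop $\#$ and move to a fixed state of $I$. Since $J$
contains the sink $\acc$, no other target is possible. The children of $(J,\#\gamma)$ are
$(\{\acc\},\#\gamma)$ and $(I,\gamma)$, and $\#$ never appears below the latter.
\end{proof}

An \emph{alternating pushdown system} (APS) $\Ac=(R,\Gamma,\Delta)$ has states $R$ and rules
\begin{equation}\label{eq:rule}
 (p,A)\hookrightarrow\{(p_1,\gamma_1),\dots,(p_r,\gamma_r)\},\qquad r\ge1 .
\end{equation}
A \emph{run} is a finite tree labelled by pairs in $R\times\Gamma^*$, in which each inner vertex
$(p,A\gamma)$ has the children $(p_1,\gamma_1\gamma),\dots,(p_r,\gamma_r\gamma)$ for some
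rule~\eqref{eq:rule}. The run is \emph{emptying} if the stack is $\epsilon$ at every leaf.

As in~\cite{BT}, a PDA $\Pc$ and a state $s$ give an APS $\Ac_{\Pc,s}$ whose states are the
non-empty subsets of $Q$. It has the rule $(S,A)\hookrightarrow\Succ(S,A,a)$ whenever the right-hand
side is non-empty. We add the rules $(\{s\},A)\hookrightarrow\{(\{s\},\epsilon)\}$ for all
$A\in\Gamma$, including $\bot$.

\begin{lemma}\label{lem:aps}
$(I,\gamma)\Rightarrow s$ if and only if $\Ac_{\Pc,s}$ has an emptying run from $(I,\gamma)$.
\end{lemma}

\begin{proof}
A synchroniser is a run, and the added rules empty the stack at each of its leaves. Conversely, only
the added rules remove $\bot$. So every branch of an emptying run visits $\{s\}$, and cutting each
branch at its first visit gives a synchroniser.
\end{proof}

The problem \SE{} of~\cite{BT} is the following.
\begin{quote}
\emph{Given:} An APS that keeps $\bot$ as its bottom symbol, states $\init$ and $\fin$, and $k$ in
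unary.\\
\emph{Decide:} Whether some run from $(\init,\bot)$ has at most $k$ leaves, all labelled
$(\fin,\bot)$.
\end{quote}
After adding the rule $(\fin,\bot)\hookrightarrow\{(\fin,\epsilon)\}$, it asks for an emptying run
with at most $k$ leaves.

\begin{theorem}\label{thm:sparse}
\SE{} is $\cls{PSPACE}$-complete and can be solved in time $|R|^k\,m^{O(1)}$.
\end{theorem}

\section{How Much Time Does Adaptive Synchronisation Need}\label{sec:lower}

The reduction in~\cite{BT} spends two states on each bit stored in the knowledge of the observer.
For Theorem~\ref{thm:nondet} we can afford only one state per bit, and a constant number of further
states. We therefore start from a system of constant size whose only large component is a clock.

\subsection{Clocked Alternating Pushdown Systems}

A \emph{clocked system} is an APS that keeps $\bot$ as its bottom symbol, together with a state
$\fin$ and \emph{clock rules} $p\xrightarrow{\rm tick}q$ and $p\xrightarrow{\rm wrap}q$. For a
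\emph{modulus} $N$, its configurations are triples $(p,\gamma,i)$ with $0\le i<N$. Ordinary rules do
not change $i$. A tick requires $i<N-1$ and increments $i$. A wrap requires $i=N-1$ and resets $i$ to
$0$. Clock rules do not change the stack. A configuration is \emph{accepting} if it has a finite run
in which every leaf has state $\fin$ and clock value $0$.

We use two routines. Ticking until a wrap \emph{resets} the clock. Starting from clock value $0$ and
popping one symbol after each tick, until a wrap, \emph{pops exactly $N-1$ symbols} and returns the
clock to $0$.

We encode a configuration of a one-tape Turing machine on $N-1$ cells as a block of $N$ symbols: a
marker $\$$ followed by the cells, with the state attached to the scanned cell. Halting
configurations repeat forever. Write a computation as a sequence $z_1z_2\cdots$ of such blocks, and
put $z_0=\bot$. A deterministic move is then described by a fixed function $\lambda$ through
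\begin{equation}\label{eq:local}
 z_t=\lambda(z_{t-N-1},z_{t-N},z_{t-N+1})\qquad(t>N).
\end{equation}
The next lemma adapts the pushdown simulation of Chandra, Kozen and Stockmeyer~\cite{CKS}.

\begin{lemma}\label{lem:atm}
Let $N(\ell)$ be $2^\ell$ or $\binom{\ell}{\lfloor\ell/2\rfloor}$, and let
$L\in\cls{DTIME}(2^{N(\ell)})$. There is a clocked system with a state $p_0$ and the following
property. From any sufficiently long word $x$, of length $\ell$, we can compute in polynomial time a
stack content $\gamma_x$ such that $x\in L$ if and only if $(p_0,\gamma_x,\ell+1)$ is accepting for
the modulus $N(\ell)$.
\end{lemma}

\begin{proof}
Write $N=N(\ell)$. Alternating space $O(N)$ equals deterministic time $2^{O(N)}$~\cite{CKS}. By tape
compression, $L$ is therefore accepted by an alternating one-tape machine that uses at most $N-1$
cells on long inputs. We may assume that each configuration has two successors, given by functions
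$\lambda_0$ and $\lambda_1$ as in~\eqref{eq:local}.

Let $\gamma_x=z_{\ell+1}\cdots z_1\bot$ hold the marker and the input part of the initial
configuration. The main branch of the system pushes one symbol at a time, and follows each push by a
tick or a wrap. Thus a wrap occurs exactly when a block is complete. The first block is completed
with blanks. The finite control remembers the machine state in the current block. After a wrap, the
system moves to $\fin$ if that state is accepting. Otherwise it guesses $b\in\{0,1\}$ if the state is
existential, or branches over both values of $b$ if it is universal, and starts a new block.

In every block after the first, the symbols are guessed. After pushing $z_t$, the system spawns a
checking branch that remembers $z_t$ and $b$. This branch resets the clock and pops $N-1$ symbols. It
then reads $z_{t-N+1}$, $z_{t-N}$ and $z_{t-N-1}$, and moves to $\fin$ exactly if
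\eqref{eq:local} holds for $\lambda_b$.

All checks succeed if and only if each block is the chosen successor of the previous block. So
accepting runs correspond to accepting computation trees. The system does not depend on $x$.
\end{proof}

\subsection{Reduction from Clocked Systems}

\begin{lemma}\label{lem:clock}
Let $\Cc$ be a clocked system with at least two stack symbols, let $\ell\ge2$, and let the modulus be
\textup{(i)} $N=\binom{\ell}{\lfloor\ell/2\rfloor}$ or \textup{(ii)} $N=2^\ell$. Given a
configuration $(p_0,\gamma,i_0)$, we can construct a PDA and a set $I\not\ni\acc$ such that
$(I,\gamma)\Rightarrow\acc$ if and only if the configuration is accepting. The construction takes
time polynomial in $|\Cc|+\ell+i_0$. The PDA has $\ell+c$ states, where $c$ depends only on $\Cc$.
In case \textup{(i)} it is complete and has the same stack alphabet as $\Cc$.
\end{lemma}

\begin{proof}
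We may assume that the words $\gamma_1,\dots,\gamma_r$ in each rule~\eqref{eq:rule} are distinct. To
arrange this, prefix them with copies of a non-bottom symbol until their lengths differ, and let
fresh states pop these copies.

\smallskip\noindent\textbf{Encoding the clock:}
Let $X_0,\dots,X_{N-1}$ list the $\lfloor\ell/2\rfloor$-element subsets of $[\ell]$ in case (i), and
all subsets of $[\ell]$ in case (ii), in increasing order of $\sum_{u\in X}2^u$. A \emph{pattern} is
a triple $(W,U,V)$ with $U,V\subseteq W\subseteq[\ell]$. A set $X$ \emph{matches} it if $X\cap W=U$,
and the \emph{result} is $(X\setminus W)\cup V$. The only wrap pattern is $([\ell],X_{N-1},X_0)$. The
tick patterns are
\begin{align*}
 &\bigl([j],\ \{h,\dots,j-1\},\ [j-1-h]\cup\{j\}\bigr)&&\text{for }1\le h<j\le\ell&&\text{in case (i)},\\
 &\bigl([j],\ [j-1],\ \{j\}\bigr)&&\text{for }1\le j\le\ell&&\text{in case (ii)}.
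\end{align*}
In case (ii) this is binary increment. In case (i) it takes the lowest interval of consecutive
elements, moves its top element up by one, and moves the others to the bottom. In both cases each
$X_i$ with $i<N-1$ matches exactly one tick pattern, with result $X_{i+1}$, and $X_{N-1}$ matches
none.

\smallskip\noindent\textbf{The automaton:}
The states are those of $\Cc$, the elements of $[\ell]$, and the two sinks. A configuration
$(p,\gamma',i)$ is represented by $(\{p\}\cup X_i,\gamma')$, and $I=\{p_0\}\cup X_{i_0}$. There are
three kinds of letters.
\begin{itemize}
\item There is a letter for each rule~\eqref{eq:rule}. With $A$ on top, $p$ has a transition to each
  $(p_j,\gamma_j)$, and every $u\in[\ell]$ has a transition to each $(u,\gamma_j)$.
\item There is a letter for each clock rule $p\to q$ and each pattern $(W,U,V)$ of the same kind. It
  leaves the stack unchanged. The state $p$ moves to every state of $\{q\}\cup V$, the elements of
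  $U$ move to $q$, and the elements of $[\ell]\setminus W$ stay where they are.
\item The letter $\End$ moves $\fin$ and the elements of $X_0$ to $\acc$, without changing the stack.
\end{itemize}
Consider a set $\{p\}\cup X$ with $X\subseteq[\ell]$, and a letter that does not produce $\rej$. A
letter of the first kind simulates an applicable rule and keeps $X$. A clock letter requires
$X\cap W\subseteq U$ and leads to $\{q\}\cup(X\setminus W)\cup V$. The letter $\End$ requires
$p=\fin$ and $X\subseteq X_0$, and leads to $\{\acc\}$.

Call the use of a clock letter \emph{honest} if $X\cap W=U$. Honest uses simulate the clock rules
exactly, and $X_i\subseteq X_0$ holds only for $i=0$. So synchronisers in which all uses are honest
correspond to accepting runs. It remains to exclude dishonest uses.

\smallskip\noindent\textbf{Case (i):}
Every pattern has $|U|=|V|$. Hence $|X|$ never decreases before $\End$ is played, and a dishonest use
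increases it. After a dishonest use we have $|X|>|X_0|$ for ever. Then $\End$ cannot be played and no
leaf can be reached.

\smallskip\noindent\textbf{Case (ii):}
Add a state $\dead$ with no transitions at all, as an exception to our convention, and stack symbols
$C_u$ for $u\in[\ell]$. For each clock letter, top symbol $A$ and $u\in U$, add a transition from
$(p,A)$ to $(\dead,C_uA)$ and one from $(u,A)$ to $(\acc,C_uA)$. Playing the letter now creates one
further child for each $u\in U$. Its set is $\{\dead,\acc\}$ if $u\in X$, and $\{\dead\}$ otherwise.
By Example~\ref{ex:dead}, all these children can be synchronised to $\acc$ if and only if
$U\subseteq X$, that is, if and only if the use is honest.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:nondet}]
Let $N(\ell)$ be either of the two functions. The time hierarchy theorem gives a language
$L\in\cls{DTIME}(2^{N(\ell)})\setminus\cls{DTIME}(2^{N(\ell)/2})$. Lemmas~\ref{lem:atm},
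\ref{lem:clock} and~\ref{lem:pad} reduce $L$ in polynomial time to \AS{} with $n=\ell+c$ states, for a
constant $c$. In case (i) the PDA is complete. Both functions satisfy $N(\ell+1)\le2N(\ell)$, so
$N(n)\le2^cN(\ell)$. For small enough $\eps$, an algorithm with running time $2^{\eps N(n)}m^{O(1)}$
would therefore put $L$ in $\cls{DTIME}(2^{N(\ell)/2})$. Finally,
$\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$.
\end{proof}

\subsection{Two Reductions for Deterministic PDA}

The first reduction starts from \emph{$K$-intersection}. The input consists of a pushdown acceptor
and $K-1$ non-deterministic finite automata, each with at most $N$ states and transitions. The
question is whether they accept a common word. Each transition of the pushdown acceptor reads a
letter and pushes a symbol, pops a symbol, or leaves the stack alone. It starts with an empty stack
and accepts in a single final state with an empty stack.

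\begin{theorem}[Balasubramanian and Majumdar~\cite{BM}]\label{thm:BM}
For all $K\ge1$ and $\eps>0$, no deterministic multitape Turing machine solves $K$-intersection in
time $O(N^{2K-\eps})$.
\end{theorem}

\begin{proposition}\label{prop:inter}
Suppose that in some regime \DSAS{} can be solved in time $\nk^\alpha m^{O(1)}$, where $\alpha>0$.
Then there is a constant $c$ such that, for every $K$, $K$-intersection can be solved in time
$O(N^{\alpha K+c})$ on the same machine model.
\end{proposition}

\begin{proof}
Fix $K$. By appending an end letter we may assume that each machine has one final state. This
changes $N$ by a constant factor.

\smallskip\noindent\textbf{Parameters:}
For large $n$, put $k=\kappa(n)$ and
\[
 j=\min(k,\lfloor n/2\rfloor),\qquad n'=\lfloor(n-2)/K\rfloor,\qquad h=\lfloor(j-1)/K\rfloor .
\]
Let $E(n)=n\,\mathrm H(j/n)\ge j$, where $\mathrm H$ is the binary entropy function. We use the
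standard bounds $2^{a\mathrm H(b/a)}/\sqrt{8b}\le\binom ab\le2^{a\mathrm H(b/a)}$ for $0<b<a$. The
upper bound also holds for $\binom a{\le b}$ if $b\le a/2$. As $n\to\infty$ we have $j\to\infty$,
$n'\sim n/K$ and $h\sim j/K$. Therefore
\[
 \log\nk\ \sim\ E(n)\ \sim\ K\log\binom{n'}h ,\qquad E(n+1)\sim E(n),\qquad
 E(n)/\log n\to\infty .
\]
Choose the least $n$ with $\binom{n'}h\ge N$. Then $\nk=N^{K+o(1)}$ and $n=N^{o(1)}$.

\smallskip\noindent\textbf{The automaton:}
Number the machines $1,\dots,K$, with the pushdown acceptor first. Give each machine its own block of
$n'$ states, and code its states by distinct $h$-element subsets of that block. Let $I$ be the union
of the codes of the initial states. The stack symbols are $\bot$, those of the acceptor, and markers
$(a,i)$ for letters $a$ and $2\le i\le K$.

Each transition $q\xrightarrow{a}q'$ of machine $i$ becomes a letter. This letter maps the code of
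$q$ bijectively onto the code of $q'$, and fixes the states of all other blocks. The remaining
states of block $i$ go to $\rej$. All states that do not go to $\rej$ act on the stack in the same
way:
\begin{itemize}
\item If $i=1$, the top symbol must not be a marker and the stack operation of the transition must be
  applicable. The operation is performed, and then $(a,2)\cdots(a,K)$ is pushed.
\item If $i\ge2$, the top symbol must be $(a,i)$, and it is popped.
\end{itemize}
With $\bot$ on top, the letter $\End$ moves the elements of the codes of the final states to $\acc$.

No code contains another code of the same machine. So a letter avoids $\rej$ exactly when its
transition is enabled and it is the turn of its machine. Hence $(I,\bot)\Rightarrow\acc$ if and only
if the machines accept a common word.

We have used $Kn'+2\le n$ states, and $|I|+1=Kh+1\le k$. Lemma~\ref{lem:pad} thus gives an equivalent
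instance with exactly $n$ states and $k$ initial states. Its size and construction time are
$(nKN)^{O(1)}$, with an exponent independent of $K$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
For $\alpha=2-\eps$ and large $K$, Proposition~\ref{prop:inter} contradicts Theorem~\ref{thm:BM}. If
$k=O(n^{1-\delta})$, then $\nk\ge(n/k)^k=n^{\Omega(k)}$. Part (a), proved in
Section~\ref{sec:detalg}, gives the matching upper bound.
\end{proof}

\begin{remark}\label{rem:three}
Theorem~\ref{thm:BM} is needed only for the constant $2$. The bound $n^{\Theta(k)}$ follows in the
same way from the theorem of Swernofsky and Wehar~\cite{SW} that $K$-intersection needs time
$N^{\Omega(K)}$. Proposition~\ref{prop:inter} also bears on the constant $3$. An
$n^{(3-\eps)k}m^{O(1)}$ algorithm in a regime with $k=n^{o(1)}$ would, for large $K$, improve the
best known exponent $3K$ for $K$-intersection~\cite{BCM}.
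\end{remark}

The second reduction uses the ability of the observer to distinguish branches. As in reductions to
the intersection of finite automata~\cite{Koz,KLV}, a work tape is cut into blocks that are checked
separately. Here the blocks are checked in different branches of the synchroniser, and all these
branches \emph{reuse the same states} as memory.

\begin{proposition}\label{prop:space}
There is a function $\sigma(n,k)$, equal to $(1-o(1))k\log n$ as $k\to\infty$ uniformly in $n\ge k$,
with the following property. Fix a binary machine. Given $x$, large enough $k\le n$, and
$\sigma\le\sigma(n,k)$, we can construct in time $(n+|x|)^{O(1)}$ an instance of \DSAS{} with $n$
states and $k$ initial states that is positive if and only if the machine accepts $x$ within $\sigma$
work cells.
\end{proposition}

\begin{proof}
Put
\[
 c=\lceil\log k\rceil,\qquad d=\Bigl\lfloor\frac{k-2}{c+3}\Bigr\rfloor,\qquad
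 b=\Bigl\lfloor\log\frac{dn}{ck}\Bigr\rfloor,\qquad \sigma(n,k)=dcb .
\]
Then $dc\sim k$ and $b=\log n-O(\log\log k)$, which gives the stated growth. Cut the work tape into
blocks of $b$ cells, indexed by $(g,j)\in[d]\times[c]$. We let the machine move freely and write
zeros once it has accepted. So we may require an accepting computation to end with an all-zero tape.

A \emph{position} consists of a machine state and the locations of the two heads, with the work head
among the first $\sigma$ cells. A \emph{step} consists of a source position, a target position, a bit
read and a bit written, consistent with $x$ and with the transition table. The stack symbols are
$\bot$, the steps, and markers $M_1,\dots,M_d$. Besides the sinks, the states are
\[
 q_{g,j}\ \ (g\in[d],\ 0\le j\le c),\qquad \mathit{id}_g\ \ (g\in[d]),\qquad
 \mathit{mem}_{j,u}\ \ (j\in[c],\ u\in\{0,1\}^b).
\]
The set $I$ consists of all the $q_{g,j}$. The letters act as follows.
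\begin{itemize}
\item $\mathtt{push}_e$, for a step $e$. All states of $I$ push $e$ and stay where they are, provided
  that the source of $e$ is the target of the top step. With $\bot$ on top, the source must be the
  initial position.
\item $\mathtt{split}$. If the top step has an accepting target, then $q_{g,j}$ pushes $M_g$. It
  moves to $\mathit{id}_g$ if $j=0$, and to $\mathit{mem}_{j,0^b}$ otherwise.
\item $\mathtt{check}_g$, for $g\in[d]$. If the top symbol is not $\bot$, then $\mathit{id}_g$ and
  all $\mathit{mem}_{j,u}$ pop it and stay where they are, with one exception. If the top symbol is a
  step that accesses a cell of block $(g,j)$, then $\mathit{mem}_{j,u}$ requires the corresponding
  bit of $u$ to be the bit written, and changes it to the bit read. With $\bot$ on top,
  $\mathit{id}_g$ and the states $\mathit{mem}_{j,0^b}$ move to $\acc$.
\end{itemize}
A synchroniser from $(I,\bot)$ to $\acc$ must push a chain of steps from the initial position to an
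accepting one, and then play $\mathtt{split}$. This creates $d$ children. The $g$-th has the set
$\{\mathit{id}_g\}\cup\{\mathit{mem}_{j,0^b}:j\in[c]\}$, and below it only $\mathtt{check}_g$ avoids
$\rej$. That branch undoes the steps, last one first, on the blocks $(g,1),\dots,(g,c)$. It reaches
$\{\acc\}$ exactly if the accesses to these blocks are consistent and lead from zeros to zeros. So
all branches succeed if and only if the chain is an accepting computation.

The number of states is $d(c+2)+c2^b+2\le\frac nk\bigl(d(c+3)+2\bigr)\le n$, and
$|I|+1=d(c+1)+1\le k$. Lemma~\ref{lem:pad} finishes the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(c)]
Take the least $n$ with $\sigma(n,\kappa(n))\ge\sigma$. Since $\kappa$ is a regime,
$\kappa(n)\log n=(1+o(1))\sigma$ and $n=2^{o(\sigma)}$. Apply the assumed algorithm to the instance
from Proposition~\ref{prop:space}.
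\end{proof}

\subsection{One-Counter Automata and Sparse Emptiness}

\begin{proof}[Proof of $\cls{EXPSPACE}$-hardness in Theorem~\ref{thm:oca}]
We use the counter as a position in a computation, as in the countdown games of Jan\v{c}ar,
Osi\v{c}ka and Sawa~\cite{JOS}; see also~\cite{Hun}. Take a deterministic one-tape machine with an
exponential space bound, and an input $x$. Choose $\ell$ polynomial in $|x|$ such that
$N=\binom\ell{\lfloor\ell/2\rfloor}$ exceeds both $|x|+2$ and the space bound. Let $z_0z_1\cdots$
encode the computation as in~\eqref{eq:local}.

We build a clocked system whose stack is a counter. It has a state $c_z$ for each symbol $z$, which
is always entered with clock value $0$. With counter value $t$, this state has three options.
\begin{enumerate}
\item Count down in the finite control, and accept if $t\le|x|+1$ and $z_t=z$.
\item If $z$ is the blank, branch in two. One branch checks $t>|x|+1$ in the finite control. The other
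  checks $t\le N$. It decrements once, then decrements after each tick until the counter is zero, and
  then resets the clock and accepts.
\item Choose symbols with $\lambda(y_1,y_2,y_3)=z$ and branch in three. The branches subtract $N+1$,
  $N$ and $N-1$ using the popping routine, and enter $c_{y_1}$, $c_{y_2}$ and $c_{y_3}$ respectively.
  The first branch blocks unless $t>N$.
\end{enumerate}
By induction on $t$, the state $c_z$ accepts with counter value $t$ if and only if $z_t=z$. The
initial state increments the counter any number of times, and then enters some $c_z$ where $z$
carries an accepting state. Lemma~\ref{lem:clock}(i) now gives, in polynomial time, a complete
one-counter automaton in which $(I,\bot)\Rightarrow\acc$ if and only if $x$ is accepted.

Lemma~\ref{lem:pad} would add a stack symbol, so we add a letter $\mathtt{restart}$ instead. At
counter value zero it moves every state other than $\acc$ to all states of $I$, without changing the
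counter, while $\acc$ increments the counter. At positive values it moves all states other than
$\acc$ to $\rej$. If $(I,\bot)\Rightarrow\acc$, then playing $\mathtt{restart}$ first shows that
$(Q,\bot)\Rightarrow\acc$.

Conversely, take a synchroniser from $(Q,\bot)$. Its target is the sink $\acc$. The state $\rej$
occurs at the root and can be left only by a restart at zero, so some vertex plays such a restart.
Take a deepest one, and consider the subtree at its child $(I,\bot)$. This subtree has no restart at
zero. Hence it does not contain $\rej$, and so it has no restart at all. It is therefore a
synchroniser of the original automaton.
\end{proof}

\begin{proof}[Proof of $\cls{PSPACE}$-hardness in Theorems~\ref{thm:oca} and~\ref{thm:sparse}]
It is $\cls{PSPACE}$-complete to decide whether given deterministic finite automata $D_1,\dots,D_k$
accept a common word~\cite{Koz}.

For Theorem~\ref{thm:oca}, take their disjoint union together with $\acc$ and $\rej$, and let $I$ be
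the set of their initial states. At counter value zero, on any letter, every state other than $\acc$
increments the counter. In doing so, the states of $I$ stay where they are and the others move to a
fixed state of $I$. A positive counter never changes. There the letters act as in the $D_i$, and
$\End$ moves the final states to $\acc$. The children of $(Q,\bot)$ have the sets $\{\acc\}$ and $I$.
The latter can be synchronised to $\acc$ exactly if the $D_i$ accept a common word.

For Theorem~\ref{thm:sparse}, an APS pushes an arbitrary word and branches into the $k$ initial
states. Branch $i$ runs $D_i$ while popping the word, and moves to $\fin$ if it reaches $\bot$ in a
final state. Every accepting run has exactly $k$ leaves.
\end{proof}

\section{How Much Time is Enough for Adaptive Synchronisation}\label{sec:upper}

We try each target $s$ in turn and use Lemma~\ref{lem:aps}. All our algorithms decompose emptying
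runs in the same way.

A \emph{bag} is a finite multiset of states of an APS. We write $+$ for the sum of bags, $0$ for the
empty bag, and $\bag p$ for a singleton. The \emph{exit bag} of an emptying run is the bag of states
at its leaves. We write $F\xrightarrow{\gamma}G$ if we can choose an emptying run from $(p,\gamma)$
for each occurrence of a state $p$ in $F$, so that the exit bags sum to $G$. Two facts hold.
\begin{itemize}
\item[(R1)] $F\xrightarrow{\epsilon}G$ if and only if $F=G$. Also, $F\xrightarrow{\gamma\eta}G$ if and
  only if $F\xrightarrow{\gamma}H\xrightarrow{\eta}G$ for some bag $H$.
\item[(R2)] $\bag p\xrightarrow{A}G$ if and only if there are a rule~\eqref{eq:rule} and bags $G_i$
  with $\bag{p_i}\xrightarrow{\gamma_i}G_i$ and $G=G_1+\dots+G_r$.
\end{itemize}
For (R1), cut each branch where its stack height first equals $|\eta|$. For (R2), remove the root. In
both cases the converse follows by gluing runs together.

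A triple $(p,A,G)$ with $\bag p\xrightarrow{A}G$ is a \emph{summary}. It is \emph{linear} if $|G|=1$.
To ask for an emptying run from a given $(p,\gamma)$, we add a fresh symbol $Z$ and the rule
$(p,Z)\hookrightarrow\{(p,\gamma)\}$, and ask for a summary of the form $(p,Z,G)$.

\subsection{Non-deterministic PDA}

The general bound $2^{O(2^n)}$ also follows from the algorithm in~\cite{BT}. The gain for complete
PDA comes from downward closure, the property behind antichain algorithms for games of imperfect
information~\cite{CDHR}.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:nondet}]
Let $R$ be the set of states of $\Ac_{\Pc,s}$. For a family $D\subseteq R$, let $f_\gamma(D)$ consist
of those $S$ for which some emptying run from $(S,\gamma)$ has all its exits in $D$. We have to decide
whether $I\in f_\gamma(R)$. Put $f^0_A(D)=\emptyset$ and
\[
 f^{t+1}_A(D)=\bigl\{S:\text{ some rule }(S,A)\hookrightarrow\{(S_i,\gamma_i)\}_i
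   \text{ has }S_i\in f^t_{\gamma_i}(D)\text{ for all }i\bigr\}.
\]
Here $f^t_{A_1\cdots A_j}=f^t_{A_1}\circ\dots\circ f^t_{A_j}$, and $f^t_\epsilon$ is the identity.

By induction on $t$, these maps are monotone in $D$ and satisfy
$f^t_\gamma(D)\subseteq f^{t+1}_\gamma(D)\subseteq f_\gamma(D)$. Conversely, if a run of height at
most $t$ witnesses $S\in f_\gamma(D)$, then $S\in f^t_\gamma(D)$. For a single symbol this follows
from the claim for $t-1$ by removing the root. For longer words it then follows by cutting the run as
in (R1). So $f^t$ converges to $f$.

Let $\mathbb D$ be a collection of families that contains $R$ and is closed under all the maps
$f^t_A$. The table of $f^t$ on $\mathbb D$ determines the table of $f^{t+1}$ on $\mathbb D$. The
tables grow, so they stabilise within $|\Gamma|\,|\mathbb D|\,2^n$ rounds. Given a list of
$\mathbb D$, the running time is therefore $(|\mathbb D|\,2^nm)^{O(1)}$. Taking all families gives
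$2^{O(2^n)}m^{O(1)}$.

Now let $\Pc$ be complete. Let $\mathbb D$ consist of the families that are closed under taking
non-empty subsets. We show by induction on $t$ that every $f^t_A$ preserves $\mathbb D$. Let
$D\in\mathbb D$, $S\in f^{t+1}_A(D)$ and $\emptyset\neq T\subsetneq S$. As $S$ is not a singleton, its
witnessing rule comes from a letter $a$. By completeness, $\Succ(T,A,a)$ is non-empty, so it gives a
rule for $T$. Each of its elements $(T_\eta,\eta)$ satisfies $T_\eta\subseteq S_\eta\in f^t_\eta(D)$.
The induction hypothesis gives $T_\eta\in f^t_\eta(D)$, and so $T\in f^{t+1}_A(D)$.

By Hansel's theorem~\cite{Han}, there are at most $3^{\binom n{\lfloor n/2\rfloor}}$ monotone Boolean
functions of $n$ variables. Hence $|\mathbb D|=2^{O(2^n/\sqrt n)}$. We can list $\mathbb D$ in time
$(|\mathbb D|\,2^n)^{O(1)}$ by starting from the empty family and adding one set at a time.
\end{proof}

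\begin{proof}[Proof of membership in $\cls{EXPSPACE}$ in Theorem~\ref{thm:oca}]
For a one-counter automaton, the existence of an emptying run of $\Ac_{\Pc,s}$ is a reachability game
on a one-counter system of size $2^nm^{O(1)}$ with unary updates. Serre~\cite{Ser} showed that such
games, and even parity games, can be solved in space polynomial in the size of the system.
\end{proof}

\subsection{Deterministic PDA and Sparse Emptiness}\label{sec:detalg}

The algorithm of~\cite{BT} enumerates the shapes of runs and builds a product automaton for each
shape. We use a single saturation instead, in the style of~\cite{BEM,SSE}, and let all branches share
one budget.

Give each state of an APS a positive integer \emph{weight}, and let the weight of a bag be the sum of
the weights of its elements. An \emph{antichain} of a run is a set of vertices none of which is an
ancestor of another. A run is \emph{$k$-light} if the states on each antichain have total weight at
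most $k$. Let $\Lambda$ be the number of quadruples of bags whose total weight is at most $k$.

\begin{lemma}\label{lem:sat}
Given a list of these quadruples, we can compute in time
$|\Ac|\cdot|R|\cdot\Lambda\cdot(k+\log|\Ac|)^{O(1)}$ a set of summaries that includes every summary
witnessed by a $k$-light run.
\end{lemma}

\begin{proof}
We use propositional Horn clauses with variables $\Sum(p,A,G)$ and $\Itm_t(i,j,U,V,W)$. Here $t$ is a
rule~\eqref{eq:rule}, $1\le i\le r$, $0\le j\le|\gamma_i|$, and $U,V,W,G$ are bags. Write
$\gamma_i[j]$ for the $j$-th symbol of $\gamma_i$. The clauses for $t$ are
\begin{align}
 &\Itm_t(1,0,\bag{p_1},0,0),\tag{H1}\\
 &\Itm_t(i,j,U+\bag q,V,W)\wedge\Sum(q,\gamma_i[j+1],G)\ \to\ \Itm_t(i,j,U,V+G,W),\tag{H2}\\
 &\Itm_t(i,j,0,V,W)\ \to\ \Itm_t(i,j+1,V,0,W),\tag{H3}\\
 &\Itm_t(i,|\gamma_i|,U,0,W)\ \to\ \Itm_t(i+1,0,\bag{p_{i+1}},0,W+U),\tag{H4}\\
 &\Itm_t(r,|\gamma_r|,U,0,W)\ \to\ \Sum(p,A,W+U),\tag{H5}
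\end{align}
with $j<|\gamma_i|$ in (H2) and (H3), and $i<r$ in (H4). We keep an instance of a clause only if those
of $U,V,W,G$ that occur in it have total weight at most $k$.

An instance is determined by its type, the triple $(t,i,j)$, a state $q$ and one quadruple of bags. So
there are $O(|\Ac|\,|R|\,\Lambda)$ instances. After numbering the variables by sorting, we compute the
least model in linear time~\cite{DG}. We output all $(p,A,G)$ for which $\Sum(p,A,G)$ is derived.

\smallskip\noindent\textbf{Soundness:}
Read $\Sum(p,A,G)$ as $\bag p\xrightarrow{A}G$. Read $\Itm_t(i,j,U,V,W)$ as the conjunction of two
statements. First, $W=G_1+\dots+G_{i-1}$ for some bags with $\bag{p_h}\xrightarrow{\gamma_h}G_h$.
Second, there is a bag $U'$ with
\[
 \bag{p_i}\xrightarrow{\gamma_i[1]\cdots\gamma_i[j]}U+U'\qquad\text{and}\qquad
 U'\xrightarrow{\gamma_i[j+1]}V,
\]
where for $j=|\gamma_i|$ the last condition means $U'=V=0$. By (R1) and (R2), all clauses are true
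under this reading. So only summaries are output.

\smallskip\noindent\textbf{Completeness:}
We use induction on the size of a $k$-light run witnessing a summary. Let $t$ be the rule at its
root. Cut the subtree at the $i$-th child as in (R1), once for each symbol of $\gamma_i$. This gives
antichains $H_{i,0},\dots,H_{i,|\gamma_i|}$, where $H_{i,j}$ consists of the vertices at which the
first $j$ symbols have just been removed. For $j<|\gamma_i|$, each vertex of $H_{i,j}$ is the root of
a \emph{piece} whose leaves lie in $H_{i,j+1}$. After the untouched part of the stack is deleted, a
piece is a smaller $k$-light run, and it witnesses a summary for the symbol $\gamma_i[j+1]$. By
induction this summary is derived.

Start with (H1). Use (H2) to process the pieces rooted in $H_{i,j}$ one at a time, (H3) to advance
$j$, and (H4) to advance $i$. Finish with (H5). At each point, $W$ lists the leaves below earlier
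children, $U$ lists the unprocessed vertices of $H_{i,j}$, and $V+G$ lists the vertices of $H_{i,j+1}$
below the processed ones. Together these vertices form an antichain. So every instance that we use
has been kept.
\end{proof}

\begin{proof}[Proof of the time bound in Theorem~\ref{thm:sparse}]
Give every state weight $1$. A run with at most $k$ leaves is $k$-light, and
$\Lambda\le(k+1)^4|R|^k$. Apply Lemma~\ref{lem:sat}, and accept if it outputs some $(\init,\bot,G)$
with $|G|\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
Give the state $S$ of $\Ac_{\Pc,s}$ the weight $|S|$. Each element of $S$ has exactly one transition
for a given letter and top symbol. So, as observed in~\cite{BT}, every rule
$(S,A)\hookrightarrow\{(S_i,\gamma_i)\}_i$ satisfies
\begin{equation}\label{eq:weight}
 |S_1|+\dots+|S_r|\le|S| .
\end{equation}
Hence every run from $I$ is $k$-light, and we need only the sets of size at most $k$. Then $|R|=\nk$
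and $|\Ac|\le\nk m^{O(1)}$.

It remains to count bags. Order $Q$, and map a word in $Q^j$ to a bag of weight $j$ by cutting it into
maximal strictly increasing factors. This map is onto. Indeed, given a bag, list its sets by weakly
decreasing minimum and write each set in increasing order. The maximal increasing factors of this
word are exactly the given sets. So there are at most $n^j$ bags of weight $j$, and we can list them
by going through $Q^j$. Thus $\Lambda\le(k+1)^4n^k$, and Lemma~\ref{lem:sat} gives the running time
$n^k\nk^2m^{O(1)}$.
\end{proof}

\subsection{Checking Summaries in Small Space}

Lemma~\ref{lem:sat} with unit weights and $k=1$ computes all linear summaries in time polynomial in
$|\Ac|$. We now show that, once they are known, the other summaries can be checked in little space.
We use the classical device of treating the largest subproblem last; see~\cite{ELS} for its history.

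\smallskip\noindent\textbf{The procedure $\mathtt{Verify}$:}
The input is a triple $(p,A,G)$. If $|G|=1$, the procedure looks it up among the linear summaries.
Otherwise it guesses a rule for $(p,A)$ and a chain of instances of (H1)--(H5) that ends in
$\Sum(p,A,G)$, storing only the current item. Each $\Sum$-premise of (H2) is checked at once by a
recursive call, except that the procedure may store one of them for later. When the chain is
complete, the stored premise, if there is one, replaces the current input, and the same stack frame
is reused. By the soundness of the clauses, $\mathtt{Verify}$ accepts only summaries.

\smallskip
Let $\Phi$ be a real function on $R$, extended additively to bags. The \emph{drop} of a
rule~\eqref{eq:rule} is $\Phi(p)-\sum_i\Phi(p_i)$. We call $\Phi$ a \emph{potential} if every drop is
non-negative and every rule with $r\ge2$ has drop at least $1$. The \emph{cost} of a summary $(p,A,G)$
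is $\Phi(p)-\Phi(G)$.

\begin{lemma}\label{lem:verify}
Let $\Phi$ be a potential and let $\mu\ge1$. On a summary of cost at most $\mu$, $\mathtt{Verify}$ has
an accepting computation with the following properties. A frame at recursion depth $d$ works on a
summary of cost at most $\mu/2^d$, and $d\le1+\log\mu$. Each frame holds $O(\log|\Ac|)$ bits and a
constant number of bags, each of which lists the states on an antichain of a run witnessing the
summary of that frame.
\end{lemma}

\begin{proof}
The cost of a summary is the sum of the drops at the inner vertices of any witnessing run. So costs
are non-negative, and a summary that is not linear has cost at least $1$. Follow the chain from the
completeness part of Lemma~\ref{lem:sat}. Different pieces have disjoint sets of inner vertices. The
costs of the premises therefore sum to at most the cost of the current summary, and at most one of
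them exceeds half of it. Store that one for later. Then a recursive call at least halves the cost, and
reusing a frame does not increase it. A frame of cost less than $1$ makes no call. The computation
terminates because the witnessing runs get smaller.
\end{proof}

\begin{proof}[Proof of membership in $\cls{PSPACE}$ in Theorems~\ref{thm:sparse} and~\ref{thm:oca}]
The constant function $\Phi=-1$ is a potential, and the cost of $(p,A,G)$ is $|G|-1$. For \SE, compute
the linear summaries, guess an exit bag of size at most $k$, and run $\mathtt{Verify}$. By
Lemma~\ref{lem:verify}, $O(\log k)$ frames with bags of size at most $k$ suffice. This is
non-deterministic polynomial space, which equals $\cls{PSPACE}$ by Savitch's theorem.

For a deterministic one-counter automaton, every run of $\Ac_{\Pc,s}$ has at most $n$ leaves
by~\eqref{eq:weight}. We run the same algorithm, but generate rules only when they are needed. A
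linear summary is witnessed by a path that uses only rules with $r=1$, and hence by a path in a
one-counter system of size $2^nm^{O(1)}$ with unary updates. In such a system, a shortest path between
two configurations has length polynomial in the size of the system and the two counter
values~\cite{CCHPW}. So in place of a look-up we can guess the path step by step, with the counter in
binary, in polynomial space.
\end{proof}

Theorem~\ref{thm:equiv} needs a sharper space bound. We obtain it from a potential for which the cost
of a summary bounds the number of bits in its bags.

\begin{proposition}\label{prop:inK}
There is a language $L_0\in\cls{K}$ to which \DSAS{} reduces in time $2^{O(n)}m^{O(1)}$.
\end{proposition}

\begin{proof}
Assume $n\ge2$. The reduction writes down $I$, the systems $\Ac_{\Pc,s}$ for all $s$ (with the rule for
$Z$), and their linear summaries. It pads the result to a length $\ell\ge2^nm$. The machine for $L_0$
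guesses $s$ and $G$ and runs $\mathtt{Verify}$ on $(I,Z,G)$. It rejects if it exceeds space
$C\log\ell\log\log\ell$, for a suitable constant $C$. We must show that positive instances are accepted
within this space.

Put $\Phi(S)=|S|\log|S|$. By~\eqref{eq:weight}, the drop of a rule is at least
$\sum_i|S_i|\log(|S|/|S_i|)\ge0$. If $r\ge2$, the smallest $S_i$ has size at most $|S|/2$, so the drop
is at least $1$. Thus $\Phi$ is a potential, and all costs are at most $n\log n$.

Identify $Q$ with $[n]$. Store a set $T$ as its least element followed by the differences between
consecutive elements, in binary. These numbers sum to at most $n$. By concavity of the logarithm, they
take $O(|T|\log(2n/|T|))$ bits. Store a bag as a list of sets.

Consider a run witnessing a summary $(S,A,G')$ of cost $\mu'$, and let $H$ be the bag on a maximal
antichain of this run. Its weight is at most $|S|$. Moreover, $\Phi(S)-\Phi(H)$ is the sum of the drops
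above the antichain, so it is at most $\mu'$. Therefore
\[
 \sum_{T\in H}|T|\log\frac{2n}{|T|}\ \le\ |S|\log(2n)-\Phi(H)
 \ \le\ |S|\log\frac{2n}{|S|}+\mu'\ \le\ 2n+\mu' .
\]
Every antichain is contained in a maximal one. So a frame of cost $\mu'$ takes $O(\mu'+n+\log m)$ bits,
and its bags can be added and compared within the same bound. By Lemma~\ref{lem:verify}, the total
space is
\[
 \sum_{0\le d\le1+\log(n\log n)}O\Bigl(\frac{n\log n}{2^d}+n+\log m\Bigr)
 =O\bigl((n+\log m)\log n\bigr)=O(\log\ell\log\log\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Both ``if'' directions follow from Proposition~\ref{prop:inK}. For (b), note that $m\le2^n$ gives
$\ell=2^{O(n)}$, and hence $\ell^{\eps\log\log\ell}=n^{O(\eps n)}$.

Conversely, let $L\in\cls{K}$. It is accepted by a binary machine within
$\sigma=O(\log\ell\log\log\ell)$ work cells. Apply Proposition~\ref{prop:space} with
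$n=k=\lceil C\log\ell\rceil$. If the constant $C$ is large enough, then $\sigma\le\sigma(n,n)$ and
$m\le2^n$ for all large $\ell$. This is a polynomial-time reduction from $L$ to \DAS. On these
instances, $2^{O(n)}m^{O(1)}$ is polynomial in $\ell$, and
$n^{\eps n}=\ell^{(\eps C+o(1))\log\log\ell}$. Both ``only if'' directions follow.
\end{proof}

\section{Conclusion}

The completeness results of Balasubramanian and Thejaswini can be refined to unconditional time
bounds that are tight up to a constant factor in the exponent. We have done this for general PDA, for
complete PDA, and for deterministic PDA with $k\le n^{1-\delta}$. We have also determined the
complexity of the one-counter problems and of sparse emptiness.

Two gaps remain in the deterministic case. When $k=n^{1-o(1)}$, our lower bound $n^{\Omega(k)}$ is
conditional, and Theorem~\ref{thm:equiv} shows that removing the condition for $k=n$ requires a
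separation of complexity classes. When $k=n^{o(1)}$, we have the upper bound $n^{3k}$ on random-access
machines and the lower bound $n^{(2-\eps)k}$ on multitape Turing machines. By Remark~\ref{rem:three},
lowering the $3$ would also give a faster algorithm for intersecting a PDA with finite automata. We
have not treated the unambiguous and good-for-games restrictions proposed in~\cite{BT}.

\end{document}
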